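# The center of the twisted Heisenberg category via Seifert circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kvinge, Oğuz and Reeks proved that the center of the twisted Heisenberg category is isomorphic to $\Gamma=\mathbb C[p_1,p_3,\dots]$, with closed permutation diagrams corresponding to Ivanov's inhomogeneous power sums. We give a short proof. The Yamada–Vogel braiding algorithm can be run inside the category, because its error terms have fewer Seifert circles. This shows directly that closed permutations span the center. The proof uses no bubble generators, no bubble slides and no basis theorem.

## 1. Introduction

Let $\mathcal H$ be the twisted Heisenberg category of Cautis and Sussan [CS], and let $Z=\operatorname{End}_{\mathcal H}(\mathbb 1)$ be its algebra of closed diagrams. For a partition $\mu$ with odd parts, let $\alpha_\mu\in Z$ be the clockwise closure of a permutation of cycle type $\mu$, and let $\mathfrak p_\mu\in\Gamma$ be the inhomogeneous power sum. Section 2 recalls all the definitions.

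**Theorem** (Kvinge–Oğuz–Reeks [KOR, Theorem 5.2]). *There is an algebra isomorphism $\varphi:Z\to\Gamma$ such that*
$$\varphi(\alpha_\mu)=2^{\ell(\mu)}\mathfrak p_\mu$$
*for every odd partition $\mu$. For every strict partition $\lambda$, the value $\varphi(z)(\lambda)$ is the scalar by which $z$ acts on the simple Sergeev supermodule $L^\lambda$.*

**The known proof.** As far as I know, the proof in [KOR] is the only one in the literature. It follows the work of Kvinge, Licata and Mitchell [KLM] in the untwisted case, and it has five ingredients.

1. The theorem of Oğuz and Reeks [OR] that $Z$ is freely generated by the bubbles $d_0,d_2,d_4,\dots$. Here $d_m$ is a clockwise circle with $m$ right curls.
2. Formulas for sliding curls through crossings and bubbles through strands.
3. A reduction argument, based on these formulas, showing that $\alpha_{(2k+1)}=d_{2k}+\text{lower terms}$.
4. Ivanov's results [I1] on the values and multiplicative structure of the $\mathfrak p_\mu$.
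5. The action of $\mathcal H$ on Sergeev supermodules, and the classical character formula for those modules.

Later work on the more general Frobenius and isomeric Heisenberg categories [Sa, BS] also uses the calculus of bubbles.

**What is new.** We replace ingredients 1–3 by an elementary statement, proved directly from the defining relations:

> A closed diagram with $s$ Seifert circles is a linear combination of the $\alpha_\mu$ with $|\mu|\le s$.

The evaluation map then carries a spanning family of $Z$ to a basis of $\Gamma$, so it is an isomorphism. No algebraic independence has to be established on either side. Ingredients 1 and 3 come out afterwards as a short corollary.

The braiding algorithm is due to Yamada [Y] and Vogel [V], and we prove what we need of it. Its use here appears to be new. We also prove the one formula needed from ingredient 4. The evaluation map is that of [KLM, KOR]. Apart from the definitions, we quote only ingredient 5.

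## 2. Definitions and quoted results

### The category

The category $\mathcal H$ is $\mathbb C$-linear, monoidal and $\mathbb Z/2$-graded. It is generated by objects $P$ (an upward strand) and $Q$ (a downward strand). Morphisms are linear combinations of oriented planar diagrams up to isotopy, built from crossings, cups, caps and an odd dot $c$.

Write $t:PQ\to QP$ and $t':QP\to PQ$ for the sideways crossings. Write $\eta:\mathbb 1\to QP$ and $\varepsilon:QP\to\mathbb 1$ for the counterclockwise cup and cap. The relations are as follows.

* **(H1)** Upward crossings satisfy the relations of the symmetric group.
* **(H2)** $\mathrm{id}_{PQ}=t't$ and $\mathrm{id}_{QP}=tt'+\eta\varepsilon+(c\otimes1)\,\eta\varepsilon\,(1\otimes c)$.
* **(H3)** A counterclockwise circle equals $1$. A counterclockwise circle with one dot equals $0$. A left curl equals $0$.
* **(H4)** Dots slide freely through crossings and through rightward cups and caps. Sliding a dot through a leftward cup or cap changes the sign, and so does exchanging the heights of two distant dots. Finally, $c^2=1$ on $P$ and $c^2=-1$ on $Q$.

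In particular, an isotopy of a dotted diagram changes at most its sign. Passing to the additive or idempotent completion does not change $Z$.

On $P^k$, let $s_i$ be the crossing of strands $i$ and $i+1$, and let $c_i$ be the dot on strand $i$, counting from the left. Every word in these letters equals a *monomial* $\pm c_{i_1}\cdots c_{i_r}w$ with $i_1<\dots<i_r$ and $w\in S_k$. Let $\operatorname{cl}(x)\in Z$ be obtained by closing all strands of $x$ to the right, that is, clockwise. Then $\alpha_\mu=\operatorname{cl}(w)$ for $w\in S_{|\mu|}$ of cycle type $\mu$, and $\alpha_\varnothing=1$. Independence of the choice of $w$ is checked in Lemma 1.

### Symmetric functions

Put $x^{\downarrow m}=x(x-1)\cdots(x-m+1)$. For a sequence $a=(a_1,\dots,a_l)$ of positive integers, set
$$
P^*_a(x_1,\dots,x_N)=\frac1{(N-l)!}\sum_{w\in S_N}w\Bigg(\prod_{i\le l}x_i^{\downarrow a_i}\prod_{\substack{i\le l\\ i<j\le N}}\frac{x_i+x_j}{x_i-x_j}\Bigg)\tag{1}
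$$
for $N\ge l$, and set it equal to $0$ for $N<l$. Define $P_a$ in the same way with ordinary powers $x_i^{a_i}$.

Both expressions are alternating in $a$ and define elements of $\Gamma$. For strict partitions $\lambda$, the Schur $P$-functions $P_\lambda$ form a basis of $\Gamma$. We have $P_{(1)}=p_1$ and $P^*_\lambda=P_\lambda+\text{terms of lower degree}$; see [I2, §2] and [M, III.8].

Let $\psi:\Gamma\to\Gamma$ be the linear map $P_\lambda\mapsto P_\lambda^*$. Equivalently, it sends $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ to $Q^*_\lambda=2^{\ell(\lambda)}P^*_\lambda$. By definition,
$$\mathfrak p_\mu=\psi(p_\mu).$$
Since $\psi$ is unitriangular, the $\mathfrak p_\mu$ with $\mu$ odd form a basis of $\Gamma$. For odd $\rho$, define numbers $X^\lambda_\rho$ by $p_\rho=\sum_\lambda X^\lambda_\rho P_\lambda$.

We regard $\Gamma$ as an algebra of functions on strict partitions, by $f(\lambda)=f(\lambda_1,\lambda_2,\dots)$. This is faithful because the strict partitions of length $N$ are Zariski dense in $\mathbb C^N$.

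### Two quoted results

The Sergeev superalgebra $\mathbb S_n$ is generated by $S_n$ and odd anticommuting elements $\xi_1,\dots,\xi_n$, with $\xi_i^2=-1$ and $w\xi_iw^{-1}=\xi_{w(i)}$.

**(A) The action** [CS, §6.3]. The category $\mathcal H$ acts on supermodules over the tower $(\mathbb S_n)_{n\ge0}$, with $P$ acting by induction and $Q$ by restriction. To describe the action on bimodules, label the regions of a diagram by integers, increasing by one across an upward strand from right to left. A diagram with a negative label acts as zero. We need three of the generating maps:

* The upward crossing with leftmost label $m$ is right multiplication by $s_{m-1}$ on $\mathbb S_m$.
* The clockwise cap with outer label $m$ is the multiplication $\mathbb S_m\otimes_{\mathbb S_{m-1}}\mathbb S_m\to\mathbb S_m$.
* The clockwise cup with outer label $m$ sends $1$ to $\sum_{g\in B_m}g\otimes g^{-1}$. Here $B_m$ consists of the $2m$ elements $s_i\cdots s_{m-1}\xi_m^{e}$ with $1\le i\le m$ and $e\in\{0,1\}$.

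**(B) The Schur–Sergeev character formula** ([Se]; see [WW, §3]). The simple $\mathbb S_n$-supermodules $L^\lambda$ are indexed by the strict partitions $\lambda$ of $n$. For an odd partition $\rho$ of $n$, a permutation of cycle type $\rho$ has trace
$$\chi^\lambda(\rho)=2^{\ell(\rho)-\lfloor\ell(\lambda)/2\rfloor}X^\lambda_\rho$$
on $L^\lambda$.

## 3. Closed permutations span the center

Let $Z_s$ be the span of the $\alpha_\mu$ with $\mu$ odd and $|\mu|\le s$. A *two-sided closure* of a monomial is obtained by closing some number of its leftmost strands to the left, and all remaining strands to the right.

**Lemma 1.** *A two-sided closure of a monomial on $s$ strands lies in $Z_s$.*

*Proof.* **Closing to the left.** Let $x$ be a monomial with underlying permutation $w$, and close its first strand to the left.

If $w(1)=1$, this creates a counterclockwise circle with at most one dot, which equals $1$ or $0$.

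If $w(1)\ne1$, write $w=us_1v$ with $u$ and $v$ fixing $1$. Remove $c_1$, if it is present, using $c_1w=wc_{w^{-1}(1)}$. Then $x=\pm ys_1y'$, where $y$ and $y'$ do not involve the first strand. The closure contains a left curl and vanishes.

In both cases we get zero or a monomial on one strand fewer. It therefore suffices to treat $\operatorname{cl}(x)$.

**The right closure is a trace.** Slide the top letter of a word around the closure to the bottom. For a monomial $y$ of parity $|y|$ this gives
$$\operatorname{cl}(s_iy)=\operatorname{cl}(ys_i),\qquad \operatorname{cl}(c_iy)=-(-1)^{|y|}\operatorname{cl}(yc_i),$$
because the dot passes the height of each dot of $y$ and goes through one leftward cup. A sign thus appears exactly when the moved letter is a dot and the whole word is odd.

Moving every letter of an odd word $x$ once gives $\operatorname{cl}(x)=-\operatorname{cl}(x)$. So $\operatorname{cl}$ vanishes on odd monomials, and $\operatorname{cl}(xy)=\operatorname{cl}(yx)$ for all monomials $x,y$. In particular, $\operatorname{cl}(w)$ depends only on the cycle type of $w$.

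**Only undotted odd cycles survive.** This is the usual split-class computation; compare [WW, §2.5]. Write an even monomial as $x=\pm x_1\cdots x_r$, where $x_j$ consists of one cycle of $w$ (possibly a fixed point) and the dots on that cycle.

If some $x_j$ is odd, then $x=\pm x_jy$ with $x_jy=-yx_j$, so $\operatorname{cl}(x)=0$. Otherwise each closed strand carries an even number of dots. These slide together and cancel, so $\operatorname{cl}(x)=\pm\operatorname{cl}(w)$.

If $w$ has a cycle $(i_1\,\dots\,i_m)$ of even length, the invertible element $\gamma=c_{i_1}\cdots c_{i_m}$ satisfies $\gamma^{-1}w\gamma=-w$, so $\operatorname{cl}(w)=0$. Otherwise $\operatorname{cl}(w)=\alpha_\mu$ with $\mu$ odd. ∎

Now let $D$ be any closed diagram, viewed on the sphere $\mathbb R^2\cup\{\infty\}$. Ignore its dots, and smooth every crossing into two parallel strands, respecting the orientations. Record each former crossing by a short arc between these two strands, called a *scar*.

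The smoothed diagram consists of $s$ disjoint oriented circles, the *Seifert circles* of $D$. They cut the sphere into *regions*. The scars cut the regions further into the *faces* of $D$.

Form a directed graph $T(D)$ whose vertices are the regions. Each Seifert circle gives one edge, directed from the region on its left to the region on its right. By the Jordan curve theorem, $T(D)$ is a tree. Since a scar lies between two parallel strands, we have:

> $(*)$ Every scar in a region $R$ joins an outgoing circle of $R$ to an incoming circle of $R$.

Let $\pi(D)$ be the number of directed paths of positive length in $T(D)$. Such a path is determined by its first and last edges, so $\pi(D)\le s^2$.

**Proposition 2.** *A closed diagram $D$ with $s$ Seifert circles lies in $Z_s$. In particular, the $\alpha_\mu$ span $Z$.*

*Proof.* We use induction on $s$ and, for fixed $s$, downward induction on $\pi(D)$. If $s=0$, then $D=\alpha_\varnothing$.

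**Case 1: $T(D)$ is a directed path.** The Seifert circles are then concentric on the sphere and all run in the same direction. By $(*)$, each scar runs across one of the annuli between consecutive circles. Straightening the annuli one after another, we may take the circles to be parallels, with the scars lying on distinct meridians.

Cut along a meridian that passes through $\infty$ and avoids the scars and dots. This exhibits a word in crossings and dots on $s$ upward strands. In the plane, the strands on one side of $\infty$ close to the left and the others close to the right. So $\pm D$ is a two-sided closure, and Lemma 1 applies.

**Case 2: $T(D)$ is not a directed path.** Then some region $R$ has two outgoing circles or two incoming circles. Suppose first that it has two outgoing circles.

*Some face in $R$ borders two different outgoing circles.* Suppose instead that each face borders at most one. By $(*)$, the faces on the two sides of a scar then border the same one. Since $R$ is connected, it would have only one outgoing circle, a contradiction.

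Call these two circles $e:R\to A$ and $e':R\to A'$. Bring them together across the face by a planar isotopy. The face lies on the left of both, so the local picture is $\mathrm{id}_{QP}$. Relation (H2) gives
$$\pm D=D'+E_1+E_2,\tag{2}$$
where $D'$ contains the double crossing $tt'$, and $E_1,E_2$ contain the two cup–cap terms.

```
   |     |         \   /         \_____/
   |     |          \ /
   |     |           X              _
 A v  R  ^ A'       ( )            (_)
   |     |           X
   |     |          / \           _____
   |     |         /   \         /     \

      D              D'        D' smoothed
```

In $E_1$ and $E_2$, the two distinct circles $e$ and $e'$ have merged. These diagrams have $s-1$ Seifert circles, so they lie in $Z_{s-1}$.

In $D'$, the circles $e$ and $e'$ have also merged, and one small clockwise circle has appeared. So $D'$ has $s$ Seifert circles. Its tree is obtained from $T(D)$ by identifying $e$ with $e'$ and $A$ with $A'$, and attaching a new outgoing edge $f$ at the merged vertex.

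Send each directed path of $T(D)$ to its image in $T(D')$, and append $f$ if its last edge was $e'$. This map is injective. Indeed, an occurrence of the merged edge came from $e$ if nothing follows it, and from $e'$ if $f$ follows it. If an old edge follows it, that edge starts at exactly one of $A,A'$, which decides between $e$ and $e'$. The path consisting of $f$ alone is not in the image, so $\pi(D')>\pi(D)$.

By induction $D'\in Z_s$, and (2) gives $D\in Z_s$.

If $R$ has two incoming circles, reverse all arrows in this argument. The local picture is now $\mathrm{id}_{PQ}$, and (H2) gives $\pm D=D'$ with no error terms. ∎

For example, two clockwise circles side by side need one move, which gives $\alpha_{(1)}^2=\alpha_{(1,1)}+2\alpha_{(1)}$.

## 4. The values of $\mathfrak p_\mu$

The next formula is due to Ivanov [I1]. We derive it from (1) by the Pieri-rule method of Okounkov and Olshanski [OO]; compare [I2, §§6–7].

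**Lemma 3.** *Let $\mu$ be an odd partition of $k$, and let $\lambda$ be a strict partition of $n$. If $k>n$, then $\mathfrak p_\mu(\lambda)=0$. If $k\le n$, then*
$$\mathfrak p_\mu(\lambda)=n^{\downarrow k}\,X^\lambda_{\mu\cup1^{n-k}}\big/X^\lambda_{1^n}.$$

*Proof.* Take $N>l$ and multiply (1), inside the symmetrization, by
$$p_1-|a|=\sum_{i\le l}(x_i-a_i)+\sum_{i>l}x_i\prod_{j>l,\ j\ne i}\frac{x_i+x_j}{x_i-x_j}.$$
Here $|a|=\sum a_i$, and we have used $P_{(1)}=p_1$ in the variables $x_{l+1},\dots,x_N$. The $i$th term of the first sum raises $a_i$ by one. The $N-l$ terms of the second sum contribute equally after symmetrization. Hence
$$(p_1-|a|)P^*_a=\sum_{i\le l}P^*_{(a_1,\dots,a_i+1,\dots,a_l)}+P^*_{(a_1,\dots,a_l,1)}.$$

The same computation with ordinary powers expresses $p_1P_a$ as the same sum without stars. Both families are alternating, so $\psi(P_b)=P_b^*$ for every sequence $b$ of positive integers. Therefore
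$$\psi(p_1f)=(p_1-m)\,\psi(f)\qquad\text{for } f\in\Gamma \text{ homogeneous of degree } m.\tag{3}$$

Next let $\nu$ be strict with $|\nu|\ge n$, and evaluate $P^*_\nu(\lambda)$ by (1) with $N=\ell(\lambda)$. A nonzero term requires $\ell(\nu)\le N$ and $\lambda_{w(i)}\ge\nu_i$ for all $i\le\ell(\nu)$. This forces $\nu=\lambda$. Consequently $\mathfrak p_\mu(\lambda)=0$ for $k>n$, and $\mathfrak p_\rho(\lambda)=X^\lambda_\rho P^*_\lambda(\lambda)$ for $|\rho|=n$.

For $k\le n$, apply (3) $n-k$ times and use $p_1(\lambda)=n$:
$$(n-k)!\,\mathfrak p_\mu(\lambda)=\mathfrak p_{\mu\cup1^{n-k}}(\lambda)=X^\lambda_{\mu\cup1^{n-k}}\,P^*_\lambda(\lambda).$$
The case $\mu=\varnothing$ reads $n!=X^\lambda_{1^n}P^*_\lambda(\lambda)$. Dividing by it gives the formula. ∎

## 5. Proof of the theorem

By Proposition 2, every element $z\in Z$ is even. Give it the outer label $n$. By (A), it becomes an even bimodule endomorphism of $\mathbb S_n$, that is, multiplication by an even central element $F_n(z)$. By Schur's lemma, $F_n(z)$ acts on $L^\lambda$ by a scalar, which we call $\varphi(z)(\lambda)$. This defines an algebra homomorphism $\varphi$ from $Z$ to the algebra of functions on strict partitions.

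Let $\mu$ be an odd partition of $k$, and let $|\lambda|=n$. If $k>n$, the innermost region of $\alpha_\mu$ has a negative label. Then $\varphi(\alpha_\mu)(\lambda)=0=2^{\ell(\mu)}\mathfrak p_\mu(\lambda)$.

If $k\le n$, read $\alpha_\mu$ from bottom to top using (A). The $k$ nested cups send $1$ to
$$\sum_g g\otimes g^{-1}\in\mathbb S_n\otimes_{\mathbb S_{n-k}}\mathbb S_n,$$
where $g$ runs over the $2^kn^{\downarrow k}$ products $g_ng_{n-1}\cdots g_{n-k+1}$ with $g_m\in B_m$. Each crossing $s_i$ multiplies the first factor on the right by $s_{n-i}$. Together the crossings multiply it by a permutation $\sigma$ of cycle type $\mu\cup1^{n-k}$. The caps then multiply the two factors, so
$$F_n(\alpha_\mu)=\sum_g g\sigma g^{-1}.$$
Take the trace on $L^\lambda$ and divide by the dimension. By (B) and Lemma 3,
$$
\varphi(\alpha_\mu)(\lambda)=2^kn^{\downarrow k}\,\frac{\chi^\lambda(\mu\cup1^{n-k})}{\chi^\lambda(1^n)}
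=2^{\ell(\mu)}n^{\downarrow k}\,\frac{X^\lambda_{\mu\cup1^{n-k}}}{X^\lambda_{1^n}}
=2^{\ell(\mu)}\mathfrak p_\mu(\lambda).
$$

Thus $\varphi$ sends the spanning family $(\alpha_\mu)$ of $Z$, term by term, to the basis $(2^{\ell(\mu)}\mathfrak p_\mu)$ of $\Gamma$. It follows that $\varphi$ is injective and has image $\Gamma$. ∎

## 6. The bubble theorem as a corollary

The proof shows that the $\alpha_\mu$ form a basis of $Z$. It also shows that $\varphi$ identifies the span of the diagrams having at most $s$ Seifert circles with the elements of $\Gamma$ of degree at most $s$. This recovers the two structural results on which the earlier proof was built.

**Corollary** ([OR], [KOR]). *We have $d_{2k}\equiv\alpha_{(2k+1)}\pmod{Z_{2k}}$, and $Z$ is the polynomial algebra on $d_0,d_2,d_4,\dots$.*

*Proof.* The diagram $d_{2k}$ is a single closed curve without dots. It has $2k+1$ Seifert circles, all clockwise. The move $D\mapsto D'$ of Proposition 2 is a regular homotopy, so it preserves the number of closed curves and the total rotation number. It also preserves the number of Seifert circles and creates no dots.

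Modulo $Z_{2k}$, we therefore reach a two-sided closure of a permutation on $2k+1$ strands. Its rotation number forces every strand to close clockwise. It is a single curve, so it equals $\alpha_{(2k+1)}$.

Hence $\varphi(d_{2k})=2p_{2k+1}+\text{terms of lower degree}$, and such elements freely generate $\Gamma$. ∎
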